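# Scalar mesons in semileptonic $B_{(s)}$ decays: the scalar-density term of the light-cone sum rules at one loop and all twists

Claude

*Autonomous unpublished manuscript*

**Abstract.** The largest term in the light-cone sum rules for the $B_{(s)}\to S$ form factors, where $S$ is a scalar meson, is proportional to the scalar decay constant $\bar f_S$. Its radiative correction has been known only at twist three, with kernels computed for a massless meson. We calculate this term at $O(\alpha_s)$ to all twists, with exact dependence on $m_S$ and $m_b$. The spectral densities for $f_+$, $f_-$ and $f_T$ are obtained in closed form. The massless limit contains a further result: in the $\overline{\rm MS}$ scheme the gluon-free twist-3 distribution amplitude is not flat, but is multiplied by $1+\frac{\alpha_sC_F}{4\pi}[\ln^2(\bar u/u)-\pi^2/3]$. For parameters appropriate to $K_0^*(1430)$, the new mass terms lower the scalar-density part of $f_+(0)$ by about 10%, and the correction to the distribution amplitude raises it by about 4%.

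## I. Introduction

The quark content of the scalar mesons is still unsettled. Semileptonic $B_{(s)}$ decays into $a_0(1450)$, $K_0^*(1430)$ and $f_0(1500)$ can test it, provided the transition form factors are under control.

Wang, Aslam and Lü [1] derived tree-level light-cone sum rules (LCSR) for these form factors through twist three. Radiative corrections to the twist-2 term were added in Ref. [2]. Sum rules with $B$-meson distribution amplitudes are known at one loop and leading power [3]. The most complete calculation with scalar-meson distribution amplitudes is that of Sikandar and Aslam [4]. They include some $m_S^2$ corrections at tree level and treat the one-loop twist-3 term as it is treated for a massless pion [5,6]. In their analysis twist three supplies about 68% of $f_+(0)$ at leading order.

A scalar meson with $m_S^2\simeq2~{\rm GeV}^2$ is far from massless. Operators of twist five, seven and higher have components that are total derivatives of $\bar q_2q_1$. These components are fixed by $\bar f_S$ and grow with powers of $m_S^2$. Separating such kinematic terms from quark–gluon terms is an established idea [7–9].

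In this work we sum the whole series at one loop, for all three form factors and at finite $m_b$. No new hadronic parameter enters. We do not improve the chiral-even terms, which begin at twist two, or the terms with explicit gluon fields.

Section II defines the form factors and correlation functions. Section III reduces the scalar-density term to a partial wave of an on-shell amplitude. The sum rules are derived and checked in Section IV; the main result is Eqs. (22)–(26). Section V gives a numerical illustration and Section VI the conclusions.

## II. Parameterizations of matrix elements

We use the normalization of Ref. [1]:

$$
\begin{aligned}
\langle S(p)|\bar q_2\gamma_\mu\gamma_5b|B(p+q)\rangle&=-i\,[f_+p_\mu+f_-q_\mu],\\
\langle S(p)|\bar q_2\sigma_{\mu\nu}\gamma_5q^\nu b|B(p+q)\rangle&=-\frac{2f_T}{m_B+m_S}\,[q^2p_\mu-(p\cdot q)q_\mu].
\end{aligned}\tag{1}
$$

The decay constants are defined by $\langle B|\bar bi\gamma_5q_1|0\rangle=f_Bm_B^2/\overline m_b$ and $\langle S|\bar q_2q_1|0\rangle=m_S\bar f_S$. The currents, $\bar f_S$ and $\overline m_b$ are $\overline{\rm MS}$ quantities at the scale $\mu$, while $m_b$ is the pole mass. The light quarks are massless and $S$ is treated as stable. For an isosinglet meson we consider the flavor-connected diagrams only.

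The correlation functions are

$$
-\int d^4x\,e^{iqx}\langle S(p)|T\{\bar q_2\Gamma_\mu\gamma_5b(x),\bar bi\gamma_5q_1(0)\}|0\rangle=
\begin{cases}\Pi_+p_\mu+\Pi_-q_\mu,&\Gamma_\mu=\gamma_\mu,\\ -2i[q^2p_\mu-(p\cdot q)q_\mu]\,\Pi_T,&\Gamma_\mu=\sigma_{\mu\nu}q^\nu .\end{cases}\tag{2}
$$

The $B$ meson contributes the pole

$$
\{\Pi_+,\Pi_-,\Pi_T\}=\frac{f_Bm_B^2/\overline m_b}{m_B^2-(p+q)^2}\Big\{f_+,\,f_-,\,\frac{f_T}{m_B+m_S}\Big\}+\dots\tag{3}
$$

## III. Distribution amplitudes and the scalar-density term

For massless light quarks the operator product expansion of Eq. (2) splits into chiral-even and chiral-odd parts. The first begins with the twist-2 amplitude $\Phi_S$. The second begins with the twist-3 amplitudes $\Phi_S^s$ and $\Phi^\sigma_S$. At tree level the equations of motion give $\Phi_S^s=\bar f_S$ and $\Phi_S^\sigma=6u\bar u\bar f_S$, up to quark–gluon terms [10]. We extend this separation to all twists, in $d=4-2\epsilon$ dimensions.

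Let $O$ be a local chiral-odd quark bilinear, with total derivatives replaced by $ip$. Since $S$ has spin zero, $O$ may be replaced by its average over rotations in the rest frame of $p$.

Take the tree-level matrix element of this average in a color-singlet state $q_2(k_1)\bar q_1(k_2)$, with $k_1^2=k_2^2=0$ and $k_1+k_2=p$. Its Dirac structure is built from $k_1$ and $k_2$ alone, so the Dirac equation reduces it to $c(p)\,\bar u(k_1)v(k_2)$. After subtracting $c(p)\,\bar q_2q_1$ we have an operator whose on-shell two-quark matrix element vanishes. By the equations of motion and $[D_\mu,D_\nu]=-igG_{\mu\nu}$, it is a sum of operators containing the field strength. Therefore

$$
\Pi_i^{\rm odd}=C_i\;m_S\bar f_S+\langle S|\text{operators with }G_{\mu\nu}\text{ or additional quarks}|0\rangle .\tag{4}
$$

We call the first term the *scalar-density term*.

The remaining operators have no two-quark matrix element at one loop either. Their extra fields must close on themselves or end on one external line, and either gives a scaleless integral. They also need no one-loop counterterm proportional to $\bar q_2q_1$, because an operator with more fields does not renormalize one with fewer at this order [11].

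We can thus find $C_i$ by replacing $S$ with the $J=0$ two-quark state. Let $\bar uv\,\mathcal M_i$ be the chiral-odd amplitude of the two currents, and let $\bar uv\,F$ be the matrix element of $\bar q_2q_1$. Then

$$
C_i=\langle\mathcal M_i\rangle/F(p^2)+O(\alpha_s^2),\tag{5}
$$

where the brackets denote the average over the direction of $\vec k_1$. No expansion in $p^2$ has been made.

## IV. Light-cone sum rules for form factors

### A. Kinematics and tree level

We set $m_b=1$ and write $\bar x=1-x$, $\hat\alpha=\alpha_sC_F/4\pi$ and $L=\ln(\mu^2/m_b^2)$. The $b$ quark carries $P=q+k_1$. Define

$$
\begin{gathered}
a=q^2,\quad s=(p+q)^2,\quad z=p^2,\quad t=P^2,\quad \kappa=p\cdot q=\tfrac12(s-a-z),\\
\lambda=4(\kappa^2-az),\quad t_c=\kappa+a,\quad t_\pm=t_c\pm\tfrac12\sqrt\lambda,\\
Q=(t-t_+)(t-t_-)=t^2-2t_ct+as,\\
X=1-t_+,\quad Y=1-t_-,\quad y=-\frac{z}{\bar a\bar s},\quad XY=\bar a\bar s\,(1-y).
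\end{gathered}\tag{6}
$$

In four dimensions the angular average is $\lambda^{-1/2}\int_{t_-}^{t_+}dt$.

Anticommuting the two $\gamma_5$ matrices removes them and reverses the sign of $m_b$. The chiral-odd amplitude is even in $m_b$ for the vector current and odd for the tensor current. We contract the weak current so that its Dirac matrix becomes

$$
\Gamma_0=\not q,\qquad\Gamma_p=\not p,\qquad\Gamma_+=\kappa\Gamma_0-a\Gamma_p,\qquad\Gamma_T=\tfrac12[\not q,\not p],
$$

with the sign for the tensor current included in $\Gamma_T$. Denote the corresponding ratios (5) by $A_i$. Equation (2) gives

$$
C_+=4A_+/\lambda,\qquad C_-=(A_0-\kappa C_+)/a,\qquad C_T=2A_T/\lambda.\tag{7}
$$

The chiral-odd part of the tree amplitude $\bar u\Gamma_i(\not P+1)v/\bar t$ is $\bar uv\,n_i/\bar t$, with

$$
n_0=t,\qquad n_p=s-t,\qquad n_+=t_ct-as,\qquad n_T=t-t_c .\tag{8}
$$

We write $N_i$ for the value of $n_i$ at $t=1$.

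### B. One-loop diagrams

We work in Feynman gauge. Put $r_1=l+k_1$, $r_2=l-k_2$, $r_3=l+P$ and

$$D_0=l^2,\qquad D_1=r_1^2,\qquad D_2=r_2^2,\qquad D_3=r_3^2-1.$$

The measure $\int_l$ is $\mu^{2\epsilon}\int d^dl/(i\pi^{d/2}r_\Gamma)$, as in Ref. [12], and $I_{ij\dots}=\int_l1/(D_iD_j\cdots)$. With $L_x=\ln(1-x)$, define

$$
\begin{gathered}
h_x=\frac{\bar xL_x}{x},\qquad c_x=\frac{h_t-h_x}{t-x},\qquad g_x=\bar x\,\frac{L_t-L_x}{t-x},\\
\beta=\frac{1+h_t}{t},\qquad\delta=\beta-\frac{2L_t}{t},\qquad B=I_{03}=\frac1\epsilon+L+2+h_t .
\end{gathered}\tag{9}
$$

Each diagram is written as $\hat\alpha\,\bar uv\,E/\bar t$.

**Self-energy.** The loop is

$$\int_l\frac{\gamma^\rho(\not r_3+1)\gamma_\rho}{D_0D_3}=4B-2+(1-B-\beta)\not P .$$

After on-shell mass subtraction,

$$
E^{\rm se}_{0,p}=n_{0,p}\,[2\delta+1-B-\beta],\qquad E_T^{\rm se}=n_T\,[(t+1)\delta+1-B-\beta].\tag{10}
$$

**$B$-meson vertex.** Using $\not k_2v=0$,

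$$\int_l\frac{\gamma^\rho(\not r_3+1)\not r_2\gamma_\rho}{D_0D_2D_3}\,v=[2B-2+2\bar sI_{023}-2c_s\not P]\,v .$$

This gives

$$
E^B_{0,p}=2n_{0,p}[B-1+\bar sI_{023}-c_s],\qquad E^B_T=2n_T[B-1+\bar sI_{023}-tc_s].\tag{11}
$$

**Weak vertex.** The numerator is $\bar u\gamma^\rho\not r_1\Gamma(\not r_3+1)\gamma_\rho(\not P+1)v$. We decompose

$$
\int_l\frac{r_1^\mu}{D_0D_1D_3}=e_1k_1^\mu+c_aq^\mu,
$$

$$
\int_l\frac{r_1^\mu r_1^\nu}{D_0D_1D_3}=e_{00}g^{\mu\nu}+e_{11}k_1^\mu k_1^\nu+e_{1q}(k_1^\mu q^\nu+q^\mu k_1^\nu)+e_{qq}q^\mu q^\nu .
$$

Contraction with $k_1$, $q$ and the metric yields

$$
\begin{aligned}
(t-a)e_1&=\bar aI_{013}-B-2ac_a,&4e_{00}&=B+1-\bar ac_a,\\
2(t-a)e_{1q}&=\beta-1+\bar ac_a,&2ae_{qq}&=\bar ac_a-\beta .
\end{aligned}
$$

The coefficient $e_{11}$ drops out because $\bar u\not k_1=0$. For $\Gamma=\gamma_\mu$ the matrix between the spinors is

$$
\omega\,\gamma_\mu\not P-4k_{1\mu}(te_{1q}-\bar te_1)-4q_\mu(te_{qq}-\bar tc_a),\qquad\omega=2\bar aI_{013}-B-2+(1-3a)c_a .
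$$

For $\Gamma_T$, the $\not r_3$ term gives ${\rm Tr}[\not r_1\Gamma_T\not q]$ and the mass term gives $2\Gamma_T\not r_1\not P$. Hence

$$
\begin{aligned}
E_0^w&=2\bar aI_{013}+(t-2)B-t(1-\beta+2c_a),\\
E_p^w&=n_p\,\omega-2z(te_{1q}-\bar te_1)-4\kappa(te_{qq}-\bar tc_a),\\
E_T^w&=2n_T(t-a)e_1+2n_+c_a .
\end{aligned}\tag{12}
$$

**Box.** Let $Z$ be the chiral-odd part of $\not r_1\Gamma_i(\not r_3+1)\not r_2$. Since $p=r_1-r_2$ and $q=r_3-r_1$, it involves only three independent vectors. It is therefore a combination of $1$ and $\sigma_{\mu\nu}$, and

$$\gamma^\rho Z\gamma_\rho={\rm Tr}\,Z-2\epsilon Z.$$

The second term can be dropped. Its integral is ultraviolet finite, and the factors $\bar u\not r_1$ and $\not r_2v$ remove the soft and collinear singularities. Thus $E_i^{\rm box}=-\bar t\int_l{\rm Tr}Z_i/(D_0D_1D_2D_3)$, with

$$
\begin{aligned}
{\rm Tr}Z_0&=2\,[D_2D_3-D_1D_2-zD_3+D_2+sD_1-z],\\
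{\rm Tr}Z_p&=2\,[z(D_3+\bar s)+D_2(D_1-D_2+z+s-a)],\\
{\rm Tr}Z_T&=-2\,[z(D_3+1-t_c)-(\kappa+z)D_1+\kappa D_2].
\end{aligned}\tag{13}
$$

The only tensor integral left is

$$\int_l\frac{D_1-D_2}{D_0D_1D_3}=z(e_1-I_{013})+2\kappa c_a.$$

**Form factor and renormalization.** The bare scalar form factor is $F=1-2\hat\alpha(zI_{012}+1)$. Division by $F$ adds

$$E_i^F=2n_i(zI_{012}+1).\tag{14}$$

The renormalization constants of $\bar b\gamma_5q_1$ and $\bar q_2q_1$ cancel in the ratio (5). The tensor current contributes the counterterm $E=n_T/\epsilon$.

### C. The one-loop coefficient functions

In the sum of Eqs. (10)–(14), the triangles and the box occur only as $-2N_iW$, where

$$
W=z(t-1)I_{0123}-zI_{012}-(t-a)I_{013}-(t-s)I_{023}.\tag{15}
$$

The scalar integrals are triangles 1 and 3 and box 8 of Ref. [12]. At $\mu=1$, with $\ell=\ln(-z)$, they read

$$
\begin{aligned}
zI_{012}&=(-z)^{-\epsilon}/\epsilon^2,\\
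(t-a)I_{013}&=(L_a-L_t)/\epsilon+{\rm Li}_2(t)-{\rm Li}_2(a)+L_t^2-L_a^2,\\
z(t-1)I_{0123}&=\frac1{\epsilon^2}-\frac{\ell+2L_t-L_a-L_s}{\epsilon}-2{\rm Li}_2\Big(1-\frac{\bar a}{\bar t}\Big)-2{\rm Li}_2\Big(1-\frac{\bar s}{\bar t}\Big)\\
&\quad-{\rm Li}_2\Big(1-\frac1y\Big)-\frac{\pi^2}6+2\ell L_t-L_a^2-L_s^2 .
\end{aligned}
$$

The integral $I_{023}$ follows from $I_{013}$ by $a\to s$. All poles cancel in $W$, which is therefore independent of $\mu$. The inversion and reflection identities of the dilogarithm give

$$
\begin{aligned}
W&=\overline W+\ln y\,\ln\frac{\bar t^{\,2}}{XY},\\
\overline W&=2{\rm Li}_2\Big(1-\frac{\bar t}{\bar a}\Big)+2{\rm Li}_2\Big(1-\frac{\bar t}{\bar s}\Big)-2{\rm Li}_2(t)+{\rm Li}_2(a)+{\rm Li}_2(s)-{\rm Li}_2(y)+\frac12\ln^2\frac{\bar s}{\bar a}.
\end{aligned}\tag{16}
$$

The other terms of the sum, which we call $K_i$, are finite as well:

$$
\begin{aligned}
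K_0&=2t(\delta-c_a-c_s),\\
K_p&=n_p[2\delta-1-\beta+(1-3a)c_a-2c_s]-2t(ze_{1q}+2\kappa e_{qq}),\\
K_T&=n_T[(t+1)\delta-1-L-h_t-\beta-4ac_a-2tc_s]+2n_+c_a .
\end{aligned}
$$

We form $K_+=\kappa K_0-aK_p$ and use

$$tc_x=g_x-L_t-h_x,\qquad xc_x=g_x-L_t/t,\qquad n_+=tn_T-Q.$$

With $k=h_s+h_t-g_a-g_s$, the kernels become

$$
\begin{aligned}
K_0&=2(k+1+h_a),\\
K_+&=-2n_+\Big[g_a+\frac{g_s-h_s}{t}\Big]+QH,\qquad H=\frac{\bar a(1+g_a)}{t-a}-\frac{t+L_t}{t^2},\\
K_T&=n_T(2k-2h_a-L)-2Qc_a .
\end{aligned}\tag{17}
$$

The ratio $\mathcal M_i/F$ is finite at each $t$, so the angular average may be taken in four dimensions. The term with $\ln y$ in Eq. (16) then disappears, because

$$\int_{t_-}^{t_+}\frac{dt}{\bar t}\,(2\ln\bar t-\ln X-\ln Y)=0 .$$

We arrive at

$$
A_i=\frac1{\sqrt\lambda}\int_{t_-}^{t_+}\frac{dt}{1-t}\Big\{n_i+\hat\alpha\,\big[K_i-2N_i\overline W\,\big]\Big\},\qquad i=0,+,T .\tag{18}
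$$

No $\ln(-p^2)$ remains, as required of a short-distance coefficient.

### D. Spectral densities and sum rules

We take $0\le q^2<(m_b-m_S)^2$, so that $\lambda>0$ for $s\ge1$.

**Analyticity.** Equation (18) is even in $\sqrt\lambda$. The relation $(t_+-a)(t_--a)=az$ shows that a nonreal segment $[t_-,t_+]$ meets the real axis only at $|t-a|\le\sqrt{az}$, which lies below $t=1$. For real $s<1$, real endpoints also lie below 1. The $A_i$ are therefore analytic in the $s$ plane cut along $[1,\infty)$.

The factors $1/\lambda$ in Eq. (7) produce no poles. At $\lambda=0$ we may take $q\parallel p$, and then $t=t_c$ and $n_+=n_T=Q=0$. Also $W=0$ there. Indeed, its numerator over $D_0D_1D_2D_3$ is $-2z\,l\cdot P_\perp-2(t-t_c)l^2$, where $P_\perp$ is the part of $P$ orthogonal to $k_1$ and $k_2$.

**The cut.** Put $\sigma=s-1>0$. Then $t_-<1$ and $t_+<s$, while $t_+>1$ precisely when $\sigma>z/\bar a$. Define

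$$
\begin{gathered}
\theta=\Theta(\sigma-z/\bar a),\qquad\eta=\ln\frac{Y}{|X|},\\
\ell_0=\theta\ln t_+,\qquad\ell_a=\theta\ln\frac{t_+-a}{\bar a},\qquad\ell_s=\ln\frac{s-\min(1,t_+)}{s-t_-}.
\end{gathered}\tag{19}
$$

Let $[\![f]\!]=\pi^{-1}{\rm Im}\int_{t_-}^{t_+}dt\,f/\bar t$ at $s+i0$. The contour passes above $t=1$, so ${\rm Im}L_s=-\pi$ and ${\rm Im}L_t=-\pi\Theta(t-1)$. Using

$$\frac{g_x}{\bar t}=(L_t-L_x)\Big[\frac1{\bar t}+\frac1{t-x}\Big]$$

we find

$$
\begin{gathered}
{}[\![1]\!]=\theta,\qquad[\![h_t]\!]=-\ell_0,\qquad[\![h_s]\!]=\frac\sigma s(\eta-\theta\ln\sigma),\\
[\![g_a]\!]=\theta\ln\frac{|X|}{\bar a}-\ell_a,\qquad[\![g_s]\!]=\theta\ln\frac{|X|}\sigma+\eta+\ell_s .
\end{gathered}\tag{20}
$$

For the box function,

$$[\![\overline W]\!]=\theta\,{\rm Re}\overline W|_{t=1}+\frac1\pi\,{\rm PV}\!\int_{t_-}^{t_+}\frac{dt}{\bar t}\,{\rm Im}\overline W ,$$

where

$$
\begin{aligned}
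\frac1\pi{\rm Im}\overline W&=\ln\frac{s\bar a}\sigma+(1-\theta)\ln y-2\Theta(1-t)\ln\frac{s-t}\sigma+2\Theta(t-1)\ln\frac{t-a}{\bar at},\\
{\rm Re}\overline W|_{t=1}&={\rm Li}_2(a)-{\rm Li}_2(-\sigma)-{\rm Li}_2(y)-\ln s\ln\sigma+\frac12\ln^2\frac\sigma{\bar a}\qquad(\theta=1).
\end{aligned}\tag{21}
$$

The common part of the three channels is $U=2[\![k-\overline W]\!]$. The remainders are $V_i=[\![K_i-2N_ik]\!]$, and $V_0$ is immediate.

For $V_+$ the integrand is

$$\frac{K_+-2N_+k}{\bar t}=2t_cg_a+2as\,\frac{g_s-h_s}t-2N_+\frac{L_t}t+\frac{QH}{\bar t}.$$

The first three terms give $-2t_c\bar a\ell_a$, $-2a\sigma(\ell_s+\ell_0)$ and $2N_+\ell_0$. In the last, $H(1)=-L_a$, and the coefficient of $L_t$ in $H$ is $\bar a^2/(t-a)^2-1/t^2$. Partial fractions then give

$$[\![QH]\!]=-\theta X(a+YL_a)-(az-2\kappa\bar a)\ell_a-(2t_c-as)\ell_0 .$$

For $V_T$ we use $n_T=N_T-\bar t$ together with

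$$
[\![\bar tk]\!]=\frac{\sigma\sqrt\lambda}s-\theta X-\ell_0+\bar a\ell_a+\sigma\ell_s,\qquad
[\![Qc_a]\!]=\theta X-\theta XY\frac{L_a}a+s\ell_0-z\ell_a .
$$

**Result.** We have $\pi^{-1}{\rm Im}A_i=R_i/\sqrt\lambda$, with

$$
R_i=N_i(\theta+\hat\alpha U)+\hat\alpha V_i,\qquad N_0=1,\quad N_+=t_c-as,\quad N_T=1-t_c .\tag{22}
$$

The common function is

$$
\begin{aligned}
\frac U2={}&-\eta\Big(\frac1s+\ln\frac{s\bar a}\sigma\Big)+\ell_a-\ell_s-\ell_0-2{\rm Li}_2\Big(-\frac Y\sigma\Big)\\
&+(1-\theta)\Big[2{\rm Li}_2\Big(-\frac X\sigma\Big)-\eta\ln\frac z{\bar a\sigma}\Big]\\
&+\theta\Big[2{\rm Li}_2(X)-2{\rm Li}_2\Big(\frac X{\bar a}\Big)-{\rm Li}_2(a)+{\rm Li}_2(-\sigma)+{\rm Li}_2\Big(\frac z{\bar a\sigma}\Big)\\
&\qquad+\Big(\ln s-\frac\sigma s\Big)\ln\sigma-\frac12\ln^2\frac\sigma{\bar a}-\ln\frac{X^2}{\bar a\sigma}\Big],
\end{aligned}\tag{23}
$$

and the remainders are

$$
\begin{aligned}
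V_0&=2\theta(1+h_a),\\
V_+&=-\theta X(a+YL_a)-a\,[(2\bar a+z)\ell_a+2\sigma\ell_s+(s+2\sigma)\ell_0],\\
V_T&=-\theta N_T(L+2h_a)+2\theta XY\frac{L_a}a-2\sigma\Big(\frac{\sqrt\lambda}s+\ell_0+\ell_s\Big)-2(\bar a-z)\ell_a .
\end{aligned}\tag{24}
$$

By Eq. (7), the spectral densities are

$$
\rho_+=\frac{4R_+}{\lambda^{3/2}},\qquad\rho_-=\frac1a\Big(\frac{R_0}{\sqrt\lambda}-\kappa\rho_+\Big),\qquad\rho_T=\frac{2R_T}{\lambda^{3/2}} .\tag{25}
$$

All three have finite limits at $a=0$. We match to Eq. (3), assume quark–hadron duality above $s_0$, and apply the Borel transformation. The scalar-density parts of the form factors are

$$
\boxed{\Big\{f_+^{(S)},\,f_-^{(S)},\,\frac{m_b\,f_T^{(S)}}{m_B+m_S}\Big\}=\frac{\overline m_b\,m_S\bar f_S}{f_Bm_B^2}\int_1^{s_0/m_b^2}\!ds\;e^{(m_B^2-m_b^2s)/M^2}\,\{\rho_+,\rho_-,\rho_T\}}\tag{26}
$$

To use the $\overline{\rm MS}$ mass throughout, substitute $m_b=\overline m_b[1+\hat\alpha(4+3L)]$ in the tree term and expand. Equation (26) replaces the asymptotic twist-3 terms of Refs. [1,2,4]. The chiral-even and quark–gluon terms are to be added to it.

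The tree-level density is the elementary double discontinuity of a free-quark triangle, up to normalization. It starts at $(p+q)^2=m_b^2+m_b^2m_S^2/(m_b^2-q^2)$. The one-loop density starts already at $m_b^2$ and has an integrable logarithmic singularity at the tree-level threshold.

### E. Checks

1. **Tree level.** At $z=0$ the densities are $\rho_+=2(s+a-2as)/(s-a)^3$ and $\rho_-=2\sigma/(s-a)^2$. The same expressions follow from the correlation function of Ref. [1] with asymptotic twist-3 amplitudes.

2. **Ward identity.** For $\Gamma=1$ one has $n=1$ and ${\rm Tr}Z=2(D_1+D_2-z)$. The self-energy and $B$ vertex have the tensor forms in Eqs. (10) and (11), and the weak vertex is the mirror image of the latter. The sum is $K_0-2W+4+3L$. The extra constant is the factor $m_b/\overline m_b$ required by the divergence of the axial current.

3. **Quark condensate.** At $p=0$ we have $a=s=t$, $\overline W=0$ and $K_0=6+6h_t$. Relative to the tree term, the Borel transform is $1+6\hat\alpha[1-e^x\Gamma(0,x)]$, with $x=m_b^2/M^2$. Conversion to $\overline m_b$ adds $\hat\alpha(1-x)(8+6L)$. This is the known correction to the $\langle\bar qq\rangle$ term in the sum rule for $f_B$ [13,6].

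4. **Large recoil.** For $z=0$ and $\sigma\to0$, one has $V_+\to0$, $V_0\to2+2h_a$ and $V_T/N_T\to-L-2h_a$. The last two are the vertex corrections to the ratios $f_0/f_+$ and $f_T/f_+$ found by Beneke and Feldmann [14].

### F. The massless limit and the twist-3 amplitude

The argument of Section III also applies to the light-ray operator $O=\bar q_2(x)[x,0]q_1(0)$ that defines $\Phi_S^s$. Its tree matrix element is $\bar uv\,e^{ik_1x}$. With $u=k_1\cdot x/p\cdot x$, the angular average in $d$ dimensions has the normalized weight

$$w_\epsilon(u)\propto(u\bar u)^{-\epsilon},\qquad w_\epsilon=1-\epsilon(\ln u\bar u+2)+O(\epsilon^2).$$

This weight is the coefficient of the bare $\bar q_2q_1$ in the bare $O$.

On two-quark states, $\overline{\rm MS}$ renormalization multiplies $O$ by $1-\hat\alpha\mathcal H/\epsilon$, with an $\epsilon$-independent kernel $\mathcal H$. It multiplies $\bar q_2q_1$ by $1-3\hat\alpha/\epsilon$. The ratio of their matrix elements therefore contains $\hat\alpha(\mathcal H-3)\ln(\mu^2/{-p^2})$.

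As is usual for on-shell form factors [15], we read the kernel from this logarithm. At $z\to0$ the tree amplitude for $\Gamma=1$ involves only $O$, with coefficient $f(u)=1/\bar t$ and $t=a+u(s-a)$. Equation (16) gives

$$
(\mathcal H-3)f(u)=\frac2{\bar t}\ln\frac{\bar t^{\,2}}{\bar a\bar s}=2\int_0^1dv\,\frac{f(v)-f(u)}{|u-v|}.\tag{27}
$$

The expansion of $f$ in $s-a$ generates all powers of $u$, so this fixes $\mathcal H$.

The operator $\mathcal H-3$ is symmetric and annihilates constants. Hence $[1-\hat\alpha(\mathcal H-3)/\epsilon]w_\epsilon$ tends to $1+\hat\alpha(\mathcal H-3)\ln u\bar u$. The required integral is

$$\int_0^1dv\,\frac{\ln(v/u)}{|u-v|}=-\frac{\pi^2}6-{\rm Li}_2\Big(-\frac{\bar u}u\Big).$$

Adding its image under $u\leftrightarrow\bar u$, we obtain

$$
\Phi_S^s(u,\mu)=\bar f_S(\mu)\Big\{1+\hat\alpha\Big[\ln^2\frac{\bar u}u-\frac{\pi^2}3\Big]\Big\}+\text{quark–gluon terms}.\tag{28}
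$$

The same double logarithm is known from the conformal anomaly at twist two [16].

Equation (26) includes this correction automatically. At $z=0$ it accounts for the part $\hat\alpha[\ln^2(\sigma/\bar a)-\pi^2/3]$ of $R_0$. It is absent if $\overline{\rm MS}$ kernels are combined with a tree term in which the gluon-free $\Phi_S^s$ is flat. If the moments of $\Phi_S^s$ are instead determined independently in the $\overline{\rm MS}$ scheme, they already contain it.

## V. Numerical analysis of transition form factors

We illustrate the effects at $q^2=0$, with rounded parameters close to those of Ref. [4]:

$$
\overline m_b^2=M^2=20~{\rm GeV}^2,\quad m_S^2=2~{\rm GeV}^2,\quad s_0=35~{\rm GeV}^2,\quad\mu=3~{\rm GeV},\quad\alpha_s=0.255 .
$$

Then $z=0.1$, $\hat\alpha=0.0271$ and $4+3L=1.60$. In the $\overline{\rm MS}$ scheme, Eq. (26) becomes

$$
f_+^{(S)}(0)=\frac{2\overline m_bm_S\bar f_S}{f_Bm_B^2}\,e^{(m_B^2-\overline m_b^2)/M^2}\,(I_0+\hat\alpha I_1),
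$$

$$
I_0=\int_z^{3/4}\frac{e^{-\sigma}\,d\sigma}{(1+\sigma-z)^2},\qquad
I_1=\int_0^{3/4}\frac{e^{-\sigma}\,U\,d\sigma}{(1+\sigma-z)^2}+2(4+3L)(I_0-e^{-z}).\tag{29}
$$

Table I was obtained by hand quadrature. For $I_1$ we used an eight-point Gauss rule after the substitution $|\sigma-z|\propto v^3$. The table refers to one parameter point and is not an error analysis.

**Table I.** The scalar-density term of $f_+(0)$.

| Treatment | $I_0$ | $I_1$ | $I_0+\hat\alpha I_1$ |
|---|---|---|---|
| Eq. (29) with $z=0$ | 0.323 | −0.75 | 0.302 |
| Twist three, flat $\Phi_S^s$ | 0.302 | −1.19 | 0.270 |
| Eq. (29), all twists | 0.276 | −0.81 | 0.255 |

The second row imitates the usual truncation. Its $I_0$ comes from the correlation function of Ref. [1], with asymptotic amplitudes and $p^2=m_S^2$. Its $I_1$ is our massless value minus the contribution $0.44$ of Eq. (28). In the last row, $I_1$ consists of $-0.40$ from below the tree-level threshold, $1.61$ from above it, and $-2.02$ from the mass conversion.

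Relative to the second row, the new mass terms give about $-10\%$ and Eq. (28) gives about $+4\%$. With $m_B=5.279$ GeV the result is

$$f_+^{(S)}(0)\simeq0.171\,\bar f_S(3~{\rm GeV})/f_B .$$

Without Eq. (28), our massless one-loop correction is $-10\%$ of the tree term. This is close to the twist-3 correction of about $-9\%$ found for the pion at similar parameters [6]. Reference [4] quotes only about 1% for $K_0^*(1430)$. We have not traced that difference, and we have not compared our expressions analytically with the kernels of Refs. [5,6].

## VI. Conclusions

We have obtained the scalar-density term of the sum rules for $f_+$, $f_-$ and $f_T$ at $O(\alpha_s)$, to all orders in $m_S^2$ and at finite $m_b$. It is the $J=0$ partial wave of an on-shell quark–antiquark amplitude divided by the scalar form factor. Its spectral densities are logarithms and dilogarithms, valid for $0\le q^2<(m_b-m_S)^2$. The same construction gives the one-loop correction (28) to the gluon-free twist-3 distribution amplitude. A chiral rotation carries both results over to pseudoscalar mesons, with $m_S\bar f_S$ replaced by $f_P\mu_P$.

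The sum rules still rely on quark–hadron duality and on the narrow-width approximation. Strange-quark mass effects and one-loop mass corrections to the chiral-even terms are not included. Neither are quark–gluon operators such as $\bar q_2\sigma_{\mu\nu}G^{\mu\nu}q_1$, which has the same twist as the first mass correction but an independent matrix element. These contributions, and better values of $\bar f_S$ and the twist-2 moments, are needed for precise decay rates.
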